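\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{tikz}

\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\usepackage[hidelinks]{hyperref}

\title{Short Proofs for Reachability and Shortest Paths\\in Broadcast Networks of Diameter 1 and 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chechik and Mukhtar showed that, for directed unweighted graphs in the Broadcast CONGEST model, the complexity of reachability jumps when the diameter $D$ of the network goes from $1$ to $2$. For $D=1$, all-pairs reachability takes one round, and a $3$-approximation of all distances takes two. For $D=2$, even randomized algorithms need $\Omega(\sqrt{n/\log n}\,)$ rounds for single-source reachability and $\Omega(\sqrt n\,)$ rounds for single-source shortest paths.

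We give short, self-contained proofs of all four results. The approximation follows from one observation: after two rounds, every vertex can write down a graph that contains the input graph and is contained in its cube. Reachability needs only a count of the edges across a cut. The two lower bounds are two settings of the parameters in a single lemma.
\end{abstract}

\section{Introduction}

Deciding which vertices a source can reach, and how far away they are, are basic tasks in a distributed network. They are known as the single-source reachability (SSR) and single-source shortest path (SSSP) problems. This paper concerns these problems and their all-pairs versions in networks of diameter $1$ or $2$.

In the CONGEST model \cite{Peleg}, the $n$ vertices of an undirected network are processors with distinct $O(\log n)$-bit identifiers, and each knows the identifiers of its neighbors. Computation proceeds in synchronous rounds. In a round, a vertex may send $O(\log n)$ bits to each neighbor, and it then updates its state from the messages it has received. Local computation is free, and the cost of an algorithm is its number of rounds. In the Broadcast CONGEST model, all the neighbors of a vertex receive the same message from it in any given round.

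The input is a directed unweighted graph $G$ whose underlying undirected graph is the network, so messages may cross an edge in either direction. A vertex starts out knowing its incoming and outgoing edges, and whether it is the source $s$. In SSR it must output whether $s$ reaches it, and in SSSP it must output its distance from $s$. In all-pairs reachability and all-pairs shortest paths (APSP), we require every vertex to output the answers for all ordered pairs.

\subparagraph{Related Work}

For networks of diameter $D$, randomized Broadcast CONGEST algorithms with $\tilde O(\sqrt n\,D^{1/4}+D)$ rounds are known for SSR \cite{GU} and for SSSP \cite{CM20}. Das Sarma et al.\ \cite{DS} proved polynomial lower bounds for SSR in the CONGEST model for diameters as small as $3$. The two remaining diameters were treated, in the broadcast model, by Chechik and Mukhtar \cite{CM}, whose results are our subject.

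An input of underlying diameter $1$ is a tournament in which anti-parallel edges are allowed. Two classical facts about tournaments are relevant here: a vertex of maximum out-degree reaches every vertex in at most two steps \cite{Landau}, and strong connectivity can be read from sums of out-degrees \cite{HM}. Versions of both appear in \cite{CM}, and we prove the versions that we need.

\subparagraph{Our Results}

We reprove the four results of \cite{CM} with no loss of strength. The results are theirs, and our contribution is the simplification.

For $D=1$, there is a deterministic two-round algorithm for $3$-approximate APSP (Corollary \ref{cor:apsp}). The analysis in \cite{CM} attaches a recursive sequence of degree thresholds to each vertex, and uses two lemmas and three claims to compare these sequences with distances and to compute them. We keep essentially the same messages but dispense with the sequences. The messages define a graph $H$ that contains $G$, and each edge of $H$ can be replaced by at most three edges of $G$. Thus it suffices to compare the two graphs one edge at a time.

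For $D=1$, there is also a deterministic one-round algorithm for all-pairs reachability (Corollary \ref{cor:reach}). The gain here is more modest, since we use the same cut identity as \cite{CM}. We observe that this identity alone proves the result, so their second and longer lemma, on the order of the out-degrees, can be dropped. Their $O(n^2)$ bound on local time follows by exchanging two vertices. Each vertex also sends one number instead of two.

For $D=2$, randomized algorithms need $\Omega(\sqrt{n/\log n}\,)$ rounds for SSR, and $\Omega(\sqrt n\,)$ rounds for SSSP even if every vertex is reachable (Corollaries \ref{cor:ssr} and \ref{cor:sssp}). The idea of counting the broadcasts of a vertex adjacent to all others is from \cite{CM}. There it is carried out in four lemmas on two families of graphs, and the randomized SSSP bound and the passage to simpler networks are left as adaptations. We encode the input in the edge directions of one fixed network, and a single lemma then covers all these cases.

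\subparagraph{Further Related Work}

Ghosh and Kuchlous \cite{GK} recover the strongly connected components of a graph of underlying diameter $1$ from its degrees, in the streaming model. Ghosh, Kuchlous, Mehra and Mukhopadhyay \cite{GKMM} show that the in-degrees and the underlying multigraph determine exactly those properties that are invariant under reversing cycles. This gives another route to reachability in tournaments: construct any tournament with the given degrees and search it. That route does not give distances, which change when a cycle is reversed, and in the presence of anti-parallel edges it assumes that their positions are known. We know of no proofs of the two-round approximation or of the diameter-$2$ lower bounds other than those of \cite{CM}.

Networks made of long paths and a congested shortcut are a standard source of lower bounds; see Peleg and Rubinovich \cite{PR} and \cite{DS}. We handle randomness by the usual averaging argument \cite{Yao}.

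\section{Preliminaries}

Directed graphs have no loops or repeated edges, but both $(x,y)$ and $(y,x)$ may be edges. We write $d_{in}(v)$ and $d_{out}(v)$ for the degrees of $v$ in the input graph $G=(V,E)$, and $N[v]$ for the set consisting of $v$ and its out-neighbors. The distance from $x$ to $y$ in a graph $H$ is $d(x,y,H)$, which is $\infty$ if there is no path. For $A\subseteq V$, we put $A^c=V\setminus A$. Logarithms are binary.

Underlying diameter $1$ means that for all $x\ne y$, at least one of $(x,y)$ and $(y,x)$ is an edge. In this case every vertex knows $V$ and hears every broadcast. A randomized algorithm may use private and shared random bits. It solves a problem in $t$ rounds if, on every input, all the outputs after $t$ rounds are correct with probability at least $1/2$.

Sections \ref{sec:reach} and \ref{sec:apsp} contain the two algorithms, and Section \ref{sec:lower} contains the lower bounds. The three sections are independent of each other and use no outside results.

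\section{One-Round Reachability for Networks of Diameter 1}\label{sec:reach}

Let $G$ have underlying diameter $1$. Call a set of vertices \emph{closed} if no edge leaves it. Put $b(v)=d_{in}(v)-d_{out}(v)$ and $b(A)=\sum_{v\in A}b(v)$. The following test for closed sets is the one used in \cite[Lemma 3.1]{CM}.

\begin{lemma}\label{lem:cut}
Every $A\subseteq V$ satisfies $b(A)\le |A|\,|A^c|$, with equality if and only if $A$ is closed.
\end{lemma}

\begin{proof}
An edge inside $A$ contributes $0$ to $b(A)$. The edges between $a\in A$ and $c\in A^c$ contribute at most $0$ if $(a,c)\in E$. Otherwise $(c,a)\in E$, and they contribute exactly $1$. Sum over all such pairs.
\end{proof}

In the algorithm, each vertex $v$ broadcasts $b(v)$. By Lemma \ref{lem:cut}, every vertex now knows which sets are closed. The set reachable from $x$ is closed and lies in every closed set containing $x$, so it is the smallest such set. This proves the following.

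\begin{corollary}\label{cor:reach}
On networks of diameter $1$, all-pairs reachability has a deterministic one-round Broadcast CONGEST algorithm.
\end{corollary}

Since $|b(v)|<n$, a message has at most $\lceil\log n\rceil+1$ bits. Without anti-parallel edges, $b(v)=2d_{in}(v)-(n-1)$ takes only $n$ values, and $\lceil\log n\rceil$ bits suffice.

Local computation is free in the model, but it can also be made fast. If $A$ is closed, $a\in A$ and $c\notin A$, then $b(a)>b(c)$. Otherwise, exchanging $a$ for $c$ would keep $|A|$ fixed and not decrease $b(A)$, so the new set would be closed by Lemma \ref{lem:cut}; yet the edge $(c,a)$ leaves it. It is therefore enough to sort the vertices by non-increasing $b$ and test the $n$ prefixes. This gives the whole output in $O(n^2)$ time.

\section{Two-Round APSP Approximation for Networks of Diameter 1}\label{sec:apsp}

Again let $G$ have underlying diameter $1$. For each vertex $x$, let $m(x)=\max\{d_{out}(w)\mid w\in N[x]\}$. Define a directed graph $H$ on $V$ by declaring, for $x\ne y$,
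\[
(x,y)\in E(H)\quad\Longleftrightarrow\quad d_{out}(y)\le m(x).
\]

\begin{lemma}\label{lem:cube}
For all $x,y\in V$, we have $d(x,y,H)\le d(x,y,G)\le 3\,d(x,y,H)$.
\end{lemma}

\begin{proof}
Every edge of $G$ is an edge of $H$ by the definition of $m$, which gives the first inequality.

For the second, it suffices to show that $d(x,y,G)\le3$ for every edge $(x,y)$ of $H$. Choose $w\in N[x]$ with $d_{out}(w)=m(x)\ge d_{out}(y)$. If $d(w,y,G)>2$, then no vertex of $N[w]$ equals $y$ or has an edge to $y$ in $G$. Then $y$ has an edge to each of them, so $d_{out}(y)\ge d_{out}(w)+1$, a contradiction. Hence $d(x,y,G)\le 1+d(w,y,G)\le3$.
\end{proof}

The bound on $d(w,y,G)$ is Landau's argument \cite{Landau}, in the form of \cite[Claim 4.2]{CM}.

In the algorithm, each vertex $x$ broadcasts $d_{out}(x)$ in the first round. It can then compute $m(x)$, which it broadcasts in the second round. Every vertex now knows $H$, and outputs $\hat d(x,y)=3\,d(x,y,H)$ for all $x$ and $y$. By Lemma \ref{lem:cube},
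\[
d(x,y,G)\le\hat d(x,y)\le3\,d(x,y,G).
\]
In particular, the estimate is infinite exactly when $y$ is not reachable from $x$. Both messages lie in $\{0,\dots,n-1\}$, so we obtain the following.

\begin{corollary}\label{cor:apsp}
On networks of diameter $1$, $3$-approximate APSP has a deterministic two-round Broadcast CONGEST algorithm with messages of $\lceil\log n\rceil$ bits.
\end{corollary}

\section{Two Lower Bounds for Networks of Diameter 2}\label{sec:lower}

The hard instances consist of disjoint paths and a source adjacent to all other vertices. The distances to the ends of the paths spell out an arbitrary word $\sigma$, and in a short execution the ends can learn about $\sigma$ only from the broadcasts of the source.

\subsection{Single-Source Reachability}

We define the graphs and prove the counting lemma in a form that serves both problems.

\paragraph{The Graphs $\boldsymbol{G_\sigma}$.} Fix integers $q\ge2$ and $n>2q$, and put $k=\lfloor (n-1)/(2q)\rfloor$. For a word $\sigma\in\{q+1,\dots,2q,\infty\}^k$, the $n$-vertex graph $G_\sigma$ has:
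\begin{itemize}
\item[--] $k$ disjoint directed paths $v^i_{2q}\to\dots\to v^i_2\to v^i_1$, for $i=1,\dots,k$;
\item[--] a source $s$ and one edge between $s$ and each $v^i_j$, directed away from $s$ if $j\ge\sigma_i$ and towards $s$ otherwise;
\item[--] $n-2kq-1$ spare vertices, each with just one edge, coming from $s$.
\end{itemize}
See Figure \ref{fig:graph}. The network does not depend on $\sigma$ and has diameter $2$, and we use the same identifiers for all $\sigma$. A simple path from $s$ to $v^i_1$ must start with an edge to some $v^i_j$ with $j\ge\sigma_i$, and its length is then $j$. Thus
\begin{equation}\label{eq:word}
d(s,v^i_1,G_\sigma)=\sigma_i\qquad\text{for }i=1,\dots,k.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth, every node/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\node (s) at (0,0) {$s$};
\foreach \x in {1,2,3,4} {
  \node (a\x) at (5-2*\x,1.4) {$v^1_{\x}$};
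  \node (b\x) at (5-2*\x,-1.4) {$v^2_{\x}$};
  \draw[->] (b\x) -- (s);
}
\foreach \x/\y in {4/3,3/2,2/1} {
  \draw[->] (a\x) -- (a\y);
  \draw[->] (b\x) -- (b\y);
}
\draw[->,very thick] (s) -- (a4);
\draw[->,very thick] (s) -- (a3);
\draw[->] (a2) -- (s);
\draw[->] (a1) -- (s);
\end{tikzpicture}
\caption{The graph $G_\sigma$ with $n=9$, $q=2$ and $\sigma=(3,\infty)$. The edges leaving $s$ are bold.\label{fig:graph}}
\end{figure}

\begin{lemma}\label{lem:count}
Let $S$ be a non-empty subset of $\{q+1,\dots,2q,\infty\}$. Consider a $t$-round randomized Broadcast CONGEST algorithm with messages of at most $B$ bits. Suppose that for every $\sigma\in S^k$, on input $G_\sigma$ the outputs of $v^1_1,\dots,v^k_1$ form the word $\sigma$ with probability at least $1/2$. Then
\[
t\ge\min\Big\{q,\ \frac{k\log|S|-1}{B+1}\Big\}.
\]
\end{lemma}

\begin{proof}
Assume $t<q$. By averaging, we can fix all random bits so that the output word equals $\sigma$ for at least half of the words $\sigma\in S^k$.

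For $j\le q-r$, the state of $v^i_j$ after round $r$ depends on $\sigma$ only through the first $r$ broadcasts of $s$. This holds for $r=0$ because $\sigma_i>q$, so the input of $v^i_j$ is the same for all $\sigma$. It follows for larger $r$ by induction: the new state of $v^i_j$ is determined by the latest broadcast of $s$ and by the previous states of $v^i_j$ and of its neighbors on the path, whose indices are at most $q-(r-1)$.

Taking $r=t$ and $j=1$, we see that the broadcasts of $s$ determine the output word. In each round $s$ has at most $2^{B+1}$ options, counting silence. Hence there are at most $2^{(B+1)t}$ output words, and so $|S|^k/2\le 2^{(B+1)t}$.
\end{proof}

\begin{corollary}\label{cor:ssr}
Every Broadcast CONGEST algorithm for SSR, deterministic or randomized, needs $\Omega(\sqrt{n/\log n}\,)$ rounds on networks of diameter $2$.
\end{corollary}

\begin{proof}
Take $q=\lfloor\sqrt{n/\log n}\rfloor$ and $S=\{2q,\infty\}$, so that $k=\Theta(\sqrt{n\log n}\,)$. By (\ref{eq:word}), we may read the answer ``reachable'' at $v^i_1$ as $2q$ and the answer ``unreachable'' as $\infty$. Since $B=O(\log n)$, both terms in Lemma \ref{lem:count} are $\Omega(\sqrt{n/\log n}\,)$.
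\end{proof}

\subsection{Single-Source Shortest Paths}

An exact distance can carry $\log q$ bits rather than one, and this cancels the logarithm in the message size.

\begin{corollary}\label{cor:sssp}
Every Broadcast CONGEST algorithm for unweighted directed SSSP, deterministic or randomized, needs $\Omega(\sqrt n\,)$ rounds on networks of diameter $2$, even if all vertices are promised to be reachable from the source.
\end{corollary}

\begin{proof}
Take $q=\lfloor\sqrt n\rfloor$ and $S=\{q+1,\dots,2q\}$. For $\sigma\in S^k$, every $(s,v^i_{2q})$ is an edge, so $s$ reaches all vertices. Lemma \ref{lem:count} applies by (\ref{eq:word}). Since $k\log|S|=\Theta(\sqrt n\log n)$ and $B=O(\log n)$, both of its terms are $\Omega(\sqrt n\,)$.
\end{proof}

\subsection{A Remark on the Hard Networks}

The graphs $G_\sigma$ have no anti-parallel edges, and deleting one vertex leaves a disjoint union of paths. The restricted topology of \cite[Section 5.3]{CM} therefore needs no separate argument. In fact, for $S=\{2q,\infty\}$ our graphs are the ones described there, apart from the spare vertices. Moreover, only edge directions vary with $\sigma$. Both lower bounds thus hold for every sufficiently large $n$ even if each vertex knows in advance the entire network, all the identifiers and the source.

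\end{document}
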